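# Vector π-pulses in optical amplifiers with arbitrary dispersion

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a lossy fiber filled with inverted, degenerate two-level atoms supports steady vector pulses for every strength of dispersion, birefringence, walk-off and Kerr nonlinearity. The dipole transition and the pump are arbitrary. For a sharp line, pulses exist at every velocity. For an inhomogeneously broadened line and an unpolarized pump, they exist if and only if the peak small-signal gain exceeds the loss. For the sharp transition $1\to0$ the pulse energy can take at most two values, neither of which depends on the host. We also obtain exact pulses for arbitrary birefringence and for unequal sublevel populations. Finally, we give a condition under which a pulse attracts perturbations of any size.

## 1. Introduction

A short light pulse can cross a resonant medium without changing its shape. In an absorber this is the $2\pi$-pulse of McCall and Hahn [1]. In an amplifier it is the $\pi$-pulse of Arecchi and Bonifacio [2], which takes from the atoms just the energy that it loses to the host. Armstrong and Courtens developed the scalar theory and examined the role of host dispersion [3].

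Kazantseva, Maimistov, Elyutin and Wabnitz [4] extended the $\pi$-pulse to polarized light on the transition $j_a=1\to j_b=0$. Their exact solution requires an isotropic, nondispersive, linear host, a sharp line, and one of two special pumps. They treated birefringence and group velocity dispersion (GVD) by simulation.

Other studies of realistic hosts also rely on special parameters or on computation. Chi and Wang [5] found scalar sech pulses with GVD and Kerr nonlinearity, provided the material constants obey a particular relation. Liou and Agrawal [6] located chirped pulses numerically, and Kozlov and Wabnitz [7] reported quasi-parabolic pulses in a Kerr amplifier. Inhomogeneous broadening was studied numerically in [8]. The rigorous asymptotic theory of [9] concerns the integrable amplifier without loss. We know of no proof that a steady pulse exists for general values of the dispersion.

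In this work we give such a proof for the full model of [4]. We also allow any dipole transition, any pump, higher-order dispersion, Kerr nonlinearity and inhomogeneous broadening. No parameter is assumed small. The idea is that gain supplies more possible leading edges than there are conditions to satisfy behind the pulse. Because the equations are odd in the field, the Borsuk–Ulam theorem turns this count into a solution. Topological constructions of traveling waves have a long history [10]. We also borrow Moser's solution of the Toda lattice [11], the Zakharov–Shabat trace formula [12], and Sattinger's weighted norms [13].

Section 2 sets out the model, and Section 3 gives exact pulses without dispersion. Section 4 contains the main result, statements (A) and (B). Section 5 determines the threshold, energy and polarization of the pulses. Section 6 treats their stability.

## 2. Basic equations

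Let the upper and lower levels have $N_a$ and $N_b$ sublevels, and let $\Pi$ project on the upper level. The two circular components of the dipole operator are matrices $D_j=\Pi D_j(1-\Pi)$. For any dipole transition they are orthogonal and have equal norms. We measure distance in absorption lengths of the host, and choose the units of time and field so that $\operatorname{tr}D_j^\dagger D_l=\delta_{jl}$.

For $e\in\mathbb C^2$ put $D(e)=e_1D_1+e_2D_2$ and $A(e)=D(e)^\dagger-D(e)$. The Maxwell–Bloch equations read

$$
\partial_\zeta e+iH(-i\partial_\tau)e+e=P+iK(e),\qquad P_j=\langle\operatorname{tr}D_j^\dagger\rho\rangle, \tag{1}
$$

$$
\partial_\tau\rho=[A(e)-i\Delta\Pi,\rho],\qquad \rho\to\rho_0\quad(\tau\to-\infty). \tag{2}
$$

The ingredients are as follows.

- $H(\omega)=H_0+H_1\omega+\dots+H_n\omega^n$ has Hermitian $2\times2$ coefficients. They describe birefringence, walk-off, GVD and higher-order dispersion.
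- The Kerr term $K$ is any homogeneous cubic polynomial in $e,\bar e$ such that $K(e^{i\phi}e)=e^{i\phi}K(e)$ and $e^\dagger K(e)$ is real.
- The pump prepares any density matrix $\rho_0$ commuting with $\Pi$.
- The brackets average over the detuning $\Delta$. The line is either *sharp*, with $\Delta=0$, or *broadened*. In the second case it has a probability density $w(\Delta)$ for which $\varphi(s)=\langle e^{-i\Delta s}\rangle$ is integrable. Gaussian, Lorentzian and Voigt lines qualify.

The model of [4] has $D_j=|j\rangle\langle3|$, $n=2$, $K=0$ and a sharp line. Our $\rho_{j3}$ is $i$ times theirs, and the time unit makes their $l_a$ equal to 1. We take the walk-off term from their Eq. (1), where it is Hermitian; their Eq. (3) prints a different relative sign. Their linear pump is $\rho_0=\operatorname{diag}(\frac12,\frac12,0)$, and their circular pump is $\operatorname{diag}(1,0,0)$.

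For a field $E$ that is integrable near $-\infty$, Eq. (2) defines a bounded response $P[E]$. Conjugation by $1-2\Pi$ shows that $P[-E]=-P[E]$. We need three more properties of this response.

First, the Dyson series in the interaction picture gives

$$
P[E]=G\,\varphi*E+Q[E],\qquad G_{jl}=\operatorname{tr}D_j^\dagger[\rho_0,D_l], \tag{3}
$$

where $(\varphi*E)(\tau)=\int_0^\infty\varphi(s)E(\tau-s)\,ds$. The remainder $Q$ collects the multilinear terms of order $j\ge2$. The $j$th term is bounded by $(C\int_{-\infty}^\tau|E|)^j/j!$, uniformly in $\Delta$.

The gain matrix $G$ is Hermitian. We call the pump *unpolarized* if $\rho_0=p\Pi+q(1-\Pi)$ with $g=p-q>0$, and then $G=g$. We write $\chi(\lambda)=\int_0^\infty\varphi(s)e^{-\lambda s}ds$, which equals $1/\lambda$ for a sharp line.

Second, let $g_*$ be the difference between the largest and smallest eigenvalues of $\rho_0$. Then

$$
|P[E]-P[F]|(\tau)\le g_*\int_{-\infty}^\tau|E-F|. \tag{4}
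$$

Indeed, the difference $\delta\rho$ of the two density matrices obeys Eq. (2) with the source $[A(E-F),\rho]$. Since $\rho$ has the eigenvalues of $\rho_0$, this source has Hilbert–Schmidt norm at most $\sqrt2\,g_*|E-F|$. The homogeneous evolution preserves that norm, so $\|\delta\rho\|\le\sqrt2\,g_*\int|E-F|$. For each unit vector $v$,

$$
2\operatorname{Re}v^\dagger\delta P=\langle\operatorname{tr}(D(v)+D(v)^\dagger)\delta\rho\rangle\le\sqrt2\,\langle\|\delta\rho\|\rangle,
$$

and Eq. (4) follows.

Third, the upper population $u=\langle\operatorname{tr}\Pi\rho\rangle\in[0,1]$ obeys

$$
u'=-2\operatorname{Re}E^\dagger P. \tag{5}
$$

We look for steady solutions $e=e^{i\kappa\zeta}E(\xi)$, where $\xi=\tau-c\zeta$ and $c,\kappa$ are real. The value $c=0$ corresponds to the group velocity of the carrier, and $c<0$ to faster pulses. Eq. (1) becomes

$$
L(\partial)E=P[E]+iK(E),\qquad L(\lambda)=1+i\kappa-c\lambda+iH(-i\lambda). \tag{6}
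$$

A *pulse* is a nonzero solution of Eq. (6) that is integrable near $-\infty$ and tends to zero at both ends. Its energy is $\mathcal E=\int|E|^2d\xi$.

## 3. Exact vector π-pulses

We begin with the sharp $1\to0$ transition and take $c=0$, $K=0$, and $H=-B$ with any constant birefringence matrix $B$. Eq. (6) gives

$$
E=MP,\qquad M=[1+i(\kappa-B)]^{-1},\qquad M+M^\dagger=2M^\dagger M .
$$

**Arbitrary birefringence.** Both pumps of [4] have the form $\rho_0=p_0+\epsilon g\,\psi_0\psi_0^\dagger$ with a scalar $p_0$. For the linear pump, $\epsilon=-1$, $g=\frac12$ and $\psi_0=|3\rangle$. For the circular pump, $\epsilon=1$, $g=1$ and $\psi_0$ is an upper state.

Hence $\rho=p_0+\epsilon g\,\psi\psi^\dagger$ with a unit vector $\psi=(a,b)\in\mathbb C^2\oplus\mathbb C$. We have $E=\epsilon g\,\bar b\,Ma$ and

$$
a'=-\epsilon g|b|^2Ma,\qquad b'=\epsilon g\,(a^\dagger M^\dagger a)\,b .
$$

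For a nonzero field, $b$ never vanishes. In the variable $ds=|b|^2d\xi$ the first equation is linear, and $d|a|^2/ds=-2\epsilon g|Ma|^2$.

Since $|a|\le1$, the range of $s$ has a finite endpoint on the side where $|a|$ grows. There $b\to0$, and we place this endpoint at $s=0$. Integration gives

$$
\begin{gathered}
a=e^{-\epsilon gMs}v,\qquad E=\epsilon g\sqrt{1-|a|^2}\;e^{i\theta}Ma,\\
\xi=\int\frac{ds}{1-|a|^2},\qquad \theta=\epsilon g\int\frac{\operatorname{Im}(a^\dagger Ma)}{1-|a|^2}\,ds,
\end{gathered} \tag{7}
$$

where $\epsilon s>0$ and $|v|=1$. The integral for $\xi$ diverges at both ends, and $E$ decays exponentially in $\xi$.

The vector $v$ is arbitrary for the linear pump and is the pumped state for the circular pump. Thus Eq. (7) gives all pulses with $c=0$, for every $B$ and $\kappa$. For $M=1$ it reduces to $|E|=\frac g2\operatorname{sech}g\xi$, the result of [4].

**Unequal populations.** Now take $B=0$, $\kappa=0$ and $\rho_0=\operatorname{diag}(q+g_1,q+g_2,q)$ with $g_1>g_2>0$. Write $\rho=U\rho_0U^\dagger$, where $U'=A(E)U$ and $U(-\infty)=1$. Put $\eta=U^\dagger|3\rangle$ and $f_j=U^\dagger|j\rangle$ for $j=1,2$. Since $E_j=\rho_{j3}$,

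$$
\eta'=(\rho_0-\eta^\dagger\rho_0\eta)\eta,\qquad E_j=f_j^\dagger\eta',\qquad f_j'=-\bar E_j\eta . \tag{8}
$$

The first equation is Moser's form of the Toda flow [11]. Its solution is

$$
\eta=\frac{(x_1,x_2,1)}{\sqrt F},\qquad x_j=z_je^{g_j\xi},\qquad F=1+|x_1|^2+|x_2|^2 .
$$

If one $z_j$ vanishes, the pulse is scalar. Otherwise we absorb constant phases into $E_1,E_2$ and take $z_j>0$.

The frame $(f_1,f_2,\eta)$ is then real and orthonormal. Therefore $|E|=|\eta'|$, and a Vandermonde determinant gives

$$
E_1E_2'-E_2E_1'=\det(\eta,\eta',\eta'')=-g_1g_2(g_1-g_2)\eta_1\eta_2\eta_3 .
$$

With $Z=g_1^2x_1^2+g_2^2x_2^2+(g_1-g_2)^2x_1^2x_2^2$, we obtain

$$
E=\frac{\sqrt Z}{F}\binom{\cos\alpha}{\sin\alpha},\qquad
\alpha=\frac\pi2-g_1g_2(g_1-g_2)\int_{-\infty}^\xi\frac{x_1x_2\sqrt F}{Z}\,d\xi . \tag{9}
$$

Every choice of $z_j$ occurs, because Eq. (8) defines $U$ and $E$ from $\eta$. The intensity equals $\frac14(\ln F)''$. For small $z_1$ it splits into two humps, with inverse durations $g_2$ and $g_1-g_2$.

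## 4. Vector π-pulses in a dispersive fiber

We return to the general model. In this section and the next we assume that $n\ge2$ and that $H_n$ is invertible. We shall prove two statements.

**(A)** *Let the line be sharp, and let $G$ have a positive eigenvalue. Then a pulse exists for every real $c$ and $\kappa$.*

**(B)** *Let the line be broadened, and let some weak monochromatic wave be amplified. This means that, for some real $\omega_0$, the matrix $\chi(i\omega_0)G-iH(\omega_0)-1$ has an eigenvalue with positive real part. Then there is a number $c_0$ such that, for every $c\le c_0$, a pulse exists with a suitable $\kappa$.*

For real $\omega$ the Hermitian part of $L(i\omega)$ is the identity. Thus $\|L(i\omega)^{-1}\|\le1$, and $\det L$ has no imaginary zeros. Let $k$ be the number of its zeros with $\operatorname{Re}\lambda>0$, counted with multiplicity. We first show that a pulse exists whenever

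$$
\det[L(\lambda)-\chi(\lambda)G]\ \text{ has more than $k$ zeros with }\operatorname{Re}\lambda>0 . \tag{10}
$$

We then verify this condition in cases (A) and (B).

**Energy balance.** Put $Y=(E,E',\dots,E^{(n-1)})$. The operator $L(\partial)-1$ is formally skew-adjoint. By Lagrange's identity there is a Hermitian form $J(Y)$ such that

$$
2\operatorname{Re}E^\dagger L(\partial)E=2|E|^2+J'.
$$

Eqs. (5) and (6) therefore give

$$
(u+J)'=-2|E|^2 . \tag{11}
$$

Let $\mathcal S\subset\mathbb C^{2n}$ consist of the Cauchy data of those solutions of $L(\partial)E=0$ that decay at $+\infty$. This subspace has codimension $k$. For such solutions $J(Y(0))=2\int_0^\infty|E|^2$, so $J\ge0$ on $\mathcal S$.

**Amplitude bound.** If $L(\partial)E=f$ on an interval of unit length, then on that interval

$$
\sup|E^{(j)}|\le C(\sup|E|+\sup|f|),\qquad j\le n . \tag{12}
$$

To see this, subtract the solution with zero Cauchy data. What remains lies in a finite-dimensional space, where all norms are equivalent. We also use the standard interpolation inequality on intervals of length $\ell\le1$:

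$$
\sup|E^{(j)}|\le C\big(\ell^{-j}\sup|E|+\ell^{n-j}\sup|E^{(n)}|\big),\qquad j<n . \tag{13}
$$

Suppose that $E$ is bounded on an interval of length at least one, and that there

$$
|L(\partial)E|\le C_0(1+|E|^3),\qquad \int|E|^2\le\tfrac12 . \tag{14}
$$

Let $\Lambda=\sup|E|$, and assume $\Lambda\ge1$. Eq. (12) gives $|E^{(n)}|\le C\Lambda^3$. Eq. (13) with $\ell=\Lambda^{-2/n}$ then gives $|E'|\le C\Lambda^{1+2/n}$.

Hence $|E|\ge\Lambda/4$ on an interval of length at least $C^{-1}\Lambda^{-2/n}$, and so $\Lambda^{2-2/n}\le C$. Because $n\ge2$, we conclude that $|E|\le\Lambda_0$. The constant $\Lambda_0\ge1$ depends only on $L$ and $C_0$.

Fix $C_0$ such that $|P|\le C_0$ and $|K(E)|\le C_0|E|^3$. We replace $K$ by

$$
\tilde K(E)=K\big(E\min(1,\Lambda_0/|E|)\big).
$$

This function is odd, bounded and globally Lipschitz. Eq. (11) and the first inequality in Eq. (14) hold for the modified equation. Any of its solutions with $|E|\le\Lambda_0$ solves the original one.

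**Leading edges.** Assume condition (10). Choose $\mu>0$ so that the determinant has no zero on $\operatorname{Re}\lambda=\mu$ and has $m>k$ zeros to the right of this line. The number $m$ is finite, since $|\chi|\le1/\operatorname{Re}\lambda$ and $L^{-1}=O(|\lambda|^{-n})$.

Let $X$ be the space of continuous fields on $\xi\le0$ with finite norm $\|E\|=\sup e^{-\mu\xi}|E|$. Let $V\subset X$ consist of the exponential polynomials, with exponents in $\operatorname{Re}\lambda>\mu$, that solve

$$
L(\partial)E=G\,\varphi*E .
$$

By the local Smith form of an analytic matrix function [14], a zero of the determinant of order $j$ supplies exactly $j$ independent solutions of this kind. Hence $\dim_{\mathbb C}V=m$.

The linear equation has the fundamental solution

$$
\Gamma(\xi)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\mu}e^{\lambda\xi}[L(\lambda)-\chi(\lambda)G]^{-1}d\lambda .
$$

The integral converges absolutely. Shifting the contour to $\mu\pm\varepsilon$ gives $|\Gamma(\xi)|\le Ce^{\mu\xi-\varepsilon|\xi|}$. Consequently

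$$
\mathcal Rf=\int_{-\infty}^0\Gamma(\xi-s)f(s)\,ds
$$

defines a bounded operator on $X$. For $\Phi\in V$ consider the equation

$$
E=\Phi+\mathcal R\big(Q[E]+i\tilde K(E)\big). \tag{15}
$$

By Eq. (3), its nonlinear term vanishes at zero and has Lipschitz constant $O(r)$ on the ball $\|E\|\le2r$. Fix $r$ so that this constant is at most $\frac14$.

For each $\Phi$ with $\|\Phi\|=r$, the contraction principle gives a unique solution $E_\Phi$ in that ball. It is continuous and odd in $\Phi$, and $\|E_\Phi\|\ge r/2$. It solves the modified Eq. (6) on $\xi\le0$. By Eq. (12), $Y_\Phi=O(e^{\mu\xi})$ and $Y_\Phi(0)$ is continuous in $\Phi$.

For $\xi\ge0$ the modified equation is a Volterra equation for $Y$. Its right-hand side is globally Lipschitz, by Eq. (4). Thus $E_\Phi$ extends uniquely to all $\xi$, and it remains odd and continuous in $\Phi$, uniformly on bounded intervals. It may still grow as $\xi\to+\infty$.

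**Trailing edge.** Fix $T>0$ and consider the map

$$
\Phi\mapsto Y_\Phi(T)\bmod\mathcal S .
$$

It is an odd continuous map from the sphere $\|\Phi\|=r$, of dimension $2m-1$, into $\mathbb R^{2k}$. The Borsuk–Ulam theorem [15] states that an odd continuous map $S^N\to\mathbb R^j$ with $j\le N$ has a zero. Since $m>k$, there is a $\Phi_T$ with $Y_{\Phi_T}(T)\in\mathcal S$.

For this solution $J(T)\ge0$, and Eq. (11) gives

$$
2\int_{-\infty}^T|E_{\Phi_T}|^2=u(-\infty)-u(T)-J(T)\le1 .
$$

The amplitude bound now yields $|E_{\Phi_T}|\le\Lambda_0$ on $(-\infty,T]$.

The sphere is compact, so $\Phi_T\to\Phi$ along some sequence $T\to\infty$. The limit $E_\Phi$ is nonzero and satisfies $|E_\Phi|\le\Lambda_0$ and $\int|E_\Phi|^2\le\frac12$ on the whole line. Its derivative is bounded by Eq. (12), so it tends to zero at $+\infty$. It is therefore a pulse of the original equation, with an exponentially small leading edge.

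**Counting zeros for a sharp line.** Let $\nu=\operatorname{rank}G$. For $0\le t\le1$ and $0<\varepsilon\le1$, put

$$
L_t(\lambda)=L(\lambda)-(1-t)(L(0)-1),\qquad
f_{t,\varepsilon}(\lambda)=\lambda^\nu\det[L_t(\lambda)-\varepsilon G/\lambda].
$$

This is a polynomial of degree $2n+\nu$ with a fixed leading coefficient. At imaginary $\lambda\ne0$, the matrix in brackets has Hermitian part $1$ and is invertible.

At $\lambda=0$ the polynomial is the product of $(-\varepsilon)^\nu$, the nonzero eigenvalues of $G$, and the determinant of $L_t(0)$ compressed to $\ker G$. That compression also has Hermitian part $1$, so $f_{t,\varepsilon}(0)\neq0$.

The number of zeros in the right half-plane is therefore independent of $t$ and $\varepsilon$. For the same reason $\det L_t$ has $k$ such zeros for all $t$.

Take $t=0$ and let $\varepsilon\to0$. Then $2n$ zeros tend to those of $\det L_0$, and $\nu$ zeros tend to the origin. Since $L_0(0)=1$,

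$$
\varepsilon^{-\nu}f_{0,\varepsilon}(\varepsilon z)\to\prod_{g_j\ne0}(z-g_j),
$$

where $g_j$ are the eigenvalues of $G$. The total in the right half-plane is thus $k$ plus the number of positive $g_j$. This proves (A).

**Counting zeros for a broadened line.** Here $\chi$ is continuous in the closed right half-plane and vanishes at infinity. Choose $R>|\omega_0|$ such that $\|\chi G\|\le\frac14$ there for $|\lambda|\ge R$. Set

$$
c_0=\frac1{2R}-\max_{|z|\le R}\|H'(z)\| . \tag{16}
$$

Let $c\le c_0$, and compare $L(\lambda)$ with $L(i\operatorname{Im}\lambda)$. We find that the Hermitian part of $L$ is at least $\frac12$ on the half-disc $\operatorname{Re}\lambda\ge0$, $|\lambda|\le R$, for every $\kappa$.

All $k$ zeros of $\det L$ therefore lie in $\Omega=\{\operatorname{Re}\lambda>0,\ |\lambda|>R\}$. On the boundary of $\Omega$, and at infinity, $\|L^{-1}\chi G\|\le\frac12$. The argument principle, applied to $\det(L-t\chi G)$ for $0\le t\le1$, shows that $\det(L-\chi G)$ has $k$ zeros in $\Omega$.

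To find one more, move horizontally from $i\omega_0$ to the circle $|\lambda|=R$. The largest real part of an eigenvalue of $\chi G-L$ is continuous and independent of $\kappa$. It is positive at the start and at most $-\frac14$ at the end.

Hence some eigenvalue is purely imaginary at a point inside the half-disc. We choose $\kappa$ to make this eigenvalue zero. Condition (10) then holds, which proves (B).

## 5. Threshold, energy and polarization of vector π-pulses

For any pulse, Eqs. (12) and (13) show that $Y\to0$ at both ends. Eq. (11) then gives

$$
2\mathcal E=u(-\infty)-u(+\infty). \tag{17}
$$

We first use this balance to show that the threshold in (B) is exact for an unpolarized pump.

**(C)** *For a broadened line and an unpolarized pump, a pulse exists for some $c,\kappa$ if and only if $\pi g\,w_{\max}>1$, where $w_{\max}=\max w$. Every pulse obeys*

$$
\mathcal E\le N_b\,g\,(\pi g\,w_{\max}-1). \tag{18}
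$$

Sufficiency follows from (B), because $\operatorname{Re}\chi(i\omega)=\pi w(-\omega)$. For necessity we derive the trace inequality of [12] in the matrix form needed here.

Let $U'=(A(E)-\lambda\Pi)U$ on $[s,t]$ with $U(s)=1$. Put $U_a=\Pi U(1-\Pi)$, and let $U_b$ be the block of $U$ on the lower level. Then

$$
U_a'=-\lambda U_a-D(E)U_b,\qquad U_b'=D(E)^\dagger U_a .
$$

For $\operatorname{Re}\lambda\ge0$ the matrix $U$ is a contraction. Thus $f(\lambda)=\det U_b(t)$ is analytic, with $|f|\le1$.

As $\lambda\to+\infty$ we have $U_b\to1$ uniformly, and $\lambda U_a\to-D(E)$ boundedly on $(s,t]$. Hence $\lambda\ln|f(\lambda)|\to-\int_s^t|E|^2$.

For $\lambda>0$, Poisson's inequality for bounded analytic functions reads

$$
-\lambda\ln|f(\lambda)|\ge-\frac1\pi\int\frac{\lambda^2}{\lambda^2+\Delta^2}\ln|f(i\Delta)|\,d\Delta .
$$

At $\lambda=i\Delta$ the matrix $U$ is unitary, so $|f|^2=\det(1-U_a^\dagger U_a)$. With $\beta(\Delta)=\operatorname{tr}U_a^\dagger U_a$, this gives $-\ln|f|^2\ge\beta+\beta^2/(2N_b)$.

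We let $\lambda\to\infty$ by monotone convergence, and then $s\to-\infty$ by Fatou's lemma. The result is

$$
\int\Big(\beta+\frac{\beta^2}{2N_b}\Big)d\Delta\le2\pi\mathcal E . \tag{19}
$$

Since $\rho_0=p-g(1-\Pi)$, we have $u(-\infty)-u(t)=gI$, where $I=\int w\beta\,d\Delta$. Moreover $I\le w_{\max}\int\beta$ and $I^2\le w_{\max}\int\beta^2$. Eq. (19) therefore gives

$$
I+\frac{I^2}{2N_b}\le2\pi w_{\max}\mathcal E .
$$

By Eq. (17), $I\to2\mathcal E/g$ as $t\to\infty$. Dividing by $\mathcal E>0$ yields Eq. (18), and with it $\pi g\,w_{\max}>1$.

Next we return to the transition of [4], where the energy can be found exactly.

**(D)** *For the sharp $1\to0$ transition, $2\mathcal E$ is a positive eigenvalue of $G$. In particular, the hypothesis of (A) is also necessary. Every pulse has $\mathcal E=\frac14$ for the linear pump and $\mathcal E=\frac12$ for the circular pump, whatever the host.*

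Since $Y\to0$, Eq. (6) shows that the integral of $P$ over an interval of any fixed length tends to zero at infinity. By Eq. (2), $P'$ is bounded. Hence $P\to0$.

Now $|(\rho-\rho_{33})|3\rangle|=|P|$, and $\rho$ has the eigenvalues of $\rho_0$. Thus $\rho_{33}(+\infty)$ is one of these eigenvalues. By Eq. (17) it exceeds $\rho_{33}(-\infty)$ by $2\mathcal E$. Because $G$ is the upper block of $\rho_0$ minus $\rho_{33}(-\infty)$, statement (D) follows.

The pulse thus exchanges the ground population completely with that of an upper state. In this sense it remains a $\pi$-pulse under arbitrarily strong dispersion.

The pulses need not be polarized along an axis of the fiber.

**(E)** *For the sharp $1\to0$ transition with the linear pump, fix any $c$, $\kappa$ and any unit vector $v\in\mathbb C^2$. There is a pulse with $P(0)=v/4$ and $\rho_{33}(0)=\frac14$.*

Write $\rho=\frac12(1-\psi\psi^\dagger)$ with $\psi=(a,b)$. Given a continuous field on $[-T,T]$, solve the Bloch equation from $\psi(0)=(-v,1)/\sqrt2$. Extend $P+i\tilde K(E)$ by zero outside this interval, and apply the decaying Green's function of $L(\partial)$.

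This defines a continuous map of $C[-T,T]$ into a bounded subset of $C^1[-T,T]$. Schauder's theorem gives a fixed point. Its extension to the line decays at both ends, so $2\int|E|^2=u(-T)-u(T)\le1$. Hence $|E|\le\Lambda_0$ on $[-T,T]$.

By Eq. (12) and the Arzelà–Ascoli theorem, a subsequence converges as $T\to\infty$ to a bounded solution of finite energy with the same $\psi(0)$. Its field is nonzero, since $P(0)\ne0$.

As in (D), $E$ and $P$ tend to zero at both ends. The limits of $\rho_{33}$ lie in $\{0,\frac12\}$ and differ by $2\mathcal E>0$. Hence $\rho_{33}(-\infty)=0$, that is, $\rho\to\rho_0$.

Near $-\infty$ use the coordinate $z=a/b$. The system linearized at $(Y,z)=0$ is $L(\partial)E=-z/2$, $z'=-E$. Its characteristic function $\det(\lambda L(\lambda)-\frac12)$ has no imaginary zeros. The equilibrium is thus hyperbolic, and $E$ decays exponentially at $-\infty$. This proves (E).

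## 6. Robustness of vector π-pulses

We now set $K=0$ and allow any $H$, including a constant one. Let $\|\delta\|_\mu^2=\int e^{-2\mu\xi}|\delta|^2d\xi$, and let $\operatorname{Re}L$ denote the Hermitian part of $L$.

**(F)** *Suppose that, for some $\mu>0$ and $\gamma>0$,*

$$
\operatorname{Re}L(\mu+i\omega)\ge\gamma+g_*/\mu\qquad\text{for all real }\omega . \tag{20}
$$

*Let $E$ be a pulse, and launch the field $E+\delta_0$ with $\|\delta_0\|_\mu<\infty$. Then there is a unique global mild solution $e=e^{i\kappa\zeta}(E+\delta)$ with $\delta$ continuous in this norm, and*

$$
\|\delta(\zeta)\|_\mu\le e^{-\gamma\zeta}\|\delta_0\|_\mu . \tag{21}
$$

Indeed, the perturbation obeys

$$
\partial_\zeta\delta+L(\partial)\delta=P[E+\delta]-P[E].
$$

In the weighted space $L(\partial)$ is the Fourier multiplier $L(\mu+i\omega)$. By Eq. (20), its semigroup has norm at most $e^{-(\gamma+g_*/\mu)\zeta}$. By Eq. (4) and Young's inequality, the right-hand side is globally Lipschitz with constant $g_*/\mu$. Picard iteration gives the solution, and Gronwall's inequality gives Eq. (21). No smallness of $\delta_0$ is needed.

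For constant $H$ and $c=0$, Eq. (20) holds with $\gamma=1-g_*/\mu$ for every $\mu>g_*$. The pulses (7) and (9) therefore attract, for example, all compactly supported square-integrable perturbations.

For the linear pump, $P$ commutes with constant unitary rotations of the field. The substitution $e\to e^{iB\zeta}e$ then removes the birefringence. The rotating pulse

$$
e=\tfrac14\operatorname{sech}(\tau/2)\,e^{iB\zeta}v,\qquad |v|=1,
$$

seen in the simulations of [4], is thus an exact solution and has the same stability.

Statement (F) also covers dispersive fibers. Let $n=3$ with scalar $H_2$ and scalar $H_3>0$, which is the sign of third-order dispersion in standard silica fiber. Then

$$
\operatorname{Re}L(\mu+i\omega)=1+\mu\big(H'(\omega)-c\big)-H_3\mu^3 ,
$$

and we may take

$$
\gamma=1-\frac{g_*}{\mu}-H_3\mu^3-\mu\Big(c+\|H_1\|+\frac{H_2^2}{3H_3}\Big) \tag{22}
$$

whenever this number is positive. For any strength of dispersion it is positive when $c$ is sufficiently negative. Both (A) and (B) supply pulses with such $c$. The choice $\mu=2g_*$ also covers $c=0$, provided

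$$
4g_*\Big(\|H_1\|+\frac{H_2^2}{3H_3}\Big)+16H_3g_*^3<1 .
$$

The weight in (F) requires the input to share the leading edge of the pulse. We make no claim about inputs that vanish before some instant. In the related Brillouin problem such inputs were found to select a slower pulse [16].

## 7. Conclusions

We have shown that the vector $\pi$-pulse of [4] does not depend on an ideal host. Steady pulses exist for all values of dispersion, birefringence, walk-off and Kerr nonlinearity, on any dipole transition. The existence condition is necessary and sufficient both for the sharp $1\to0$ transition and for any broadened transition with an unpolarized pump. In the first case the host cannot change the allowed pulse energies. Without dispersion, Eqs. (7) and (9) extend the known exact solution to arbitrary birefringence and to unequal populations, respectively.

The existence proof does not give uniqueness or the shape of the dispersive pulses. Our stability result requires $K=0$ and condition (20). That condition fails for exactly parabolic dispersion, because the group delay is then unbounded below. Stability in that case, and in the presence of Kerr nonlinearity, remains open.
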